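\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[a4paper,width=16.5cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\supp}{{\rm supp}}
\newcommand{\sing}{{\rm sing}}
\newcommand{\irr}{{\rm irr}}
\newcommand{\ddc}{{\rm dd^c}}
\newcommand{\dc}{{\rm d^c}}
\newcommand{\dd}{{\rm d}}
\newcommand{\SH}{{\rm SH}}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\FS}{{\rm FS}}
\newcommand{\vep}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
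\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[A short proof of the hole event theorem]{A short proof of the hole event theorem\\ on compact Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dinh, Ghosh and Wu found the limit distribution of the zeros of a random holomorphic section on a compact Riemann surface, conditioned to have no zero in a given open set. We give a short proof of their theorem, including the structure of the limit measure. It does not use the joint density of the zeros, and it is the same in every genus.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%

\section{Introduction and main results}

The \textit{hole event} for a random holomorphic function is the event that it has no zero in a given open set. For the Gaussian entire function and a large disc, its probability was estimated by Sodin-Tsirelson \cite{ST} and Nishry \cite{Nis}. Ghosh-Nishry \cite{GN} discovered that on this event, the limit density of the zeros also vanishes on an annulus around the disc. Nishry-Wennman \cite{NW} treated holes of other shapes.

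In the compact setting, Shiffman-Zelditch \cite{SZ} showed that the zeros of random sections follow the curvature form, and Shiffman-Zelditch-Zrebiec \cite{SZZ} estimated the hole probability. The conditional distribution on compact Riemann surfaces was determined by Dinh-Ghosh-Wu \cite{DGW}. The purpose of this article is to give a simpler proof of their two main theorems, which we now recall.

\medskip

Let $X$ be a compact Riemann surface of genus $g$ with a K\"ahler form $\omega_0$. Let $\cL$ be a Hermitian holomorphic line bundle on $X$ with curvature form $\deg(\cL)\,\omega$, where $\deg(\cL)>0$ and $\omega$ is a K\"ahler form of mass $1$. Throughout,
$$d:=n\deg(\cL)\quad\text{and}\quad N:=\dim H^0(X,\cL^n),$$
so that $N=d+1-g$ for large $n$ by Riemann-Roch. Write $|s|$ for the pointwise norm of $s\in H^0(X,\cL^n)$. The Hermitian form $\int_X|s|^2\omega_0$ defines the Fubini-Study probability measure $\bP_n$ on $\P H^0(X,\cL^n)$. For $s\neq0$, let $\mu_s$ be the sum of the Dirac masses at the $d$ zeros of $s$, divided by $d$.

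Denote by $\SH(X,\omega)$ the set of \textit{$\omega$-subharmonic functions}. These are the functions $u$ which are locally the sum of a subharmonic and a smooth function, and which satisfy
$$\omega_u:=\omega+\ddc u\geq0,\qquad\text{where}\quad \dc=\tfrac{i}{2\pi}(\overline\partial-\partial).$$
For a compact set $K\subset X$, let $\cM(K)$ be the space of probability measures on $K$ with the weak topology. Each $\mu\in\cM(X)$ equals $\omega+\ddc U_\mu$ for a unique $U_\mu\in\SH(X,\omega)$ with $\max U_\mu=0$. For instance, the Poincar\'e-Lelong formula gives
\begin{equation}\label{e:PL}
|s|=e^{d\,U_{\mu_s}}\max_X|s|.
\end{equation}
The functional of Zeitouni-Zelditch \cite{ZZ} is
$$\cI(\mu):=-\int_XU_\mu\,\omega-\int_XU_\mu\,\dd\mu\ \in[0,+\infty].$$

\smallskip

Fix a non-empty open set $D$ with $\overline D\neq X$. It need not be connected. We assume that its boundary $bD$ is \textit{piecewise $C^1$}: each point of $bD$ outside a finite set $\sing(D)$ has a neighborhood which is $C^1$-diffeomorphic to the unit disc, with $D$ corresponding to the upper half-disc. In \cite{DGW}, these charts are of class $C^{1+\epsilon}$. Let $\irr(D)\subset\sing(D)$ be the set of boundary points which are irregular for the Dirichlet problem. It is empty whenever $bD$ is a finite union of arcs or Jordan curves, with or without cusps.

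\begin{theorem}\label{t:main-1}
The functional $\cI$ has a unique minimizer $\nu$ on $\cM(X\setminus D)$. Put $S:=\{U_\nu=0\}$ and let $\nu_{bD},\nu_S$ be the restrictions of $\nu$ to $bD$ and $S$.
\begin{enumerate}
\item The function $U_\nu$ is continuous on $X\setminus bD$. It is the largest $\phi\in\SH(X,\omega)$ such that $\phi\leq0$ on $X$ and $\phi\leq U_\nu$ on $D$. Every $\mu\in\cM(X\setminus D)$ with $\mu(\irr(D))=0$ satisfies
\begin{equation}\label{e:main-ineq}
\int_XU_\mu\,\dd\nu\leq\int_XU_\nu\,\dd\nu.
\end{equation}
\item We have $\nu=\nu_{bD}+\nu_S$, $\nu_{bD}\neq0$ and $\nu_S=\omega|_S$. The open set $X\setminus(\overline D\cup S)$, on which $\nu$ vanishes, is non-empty.
\item Assume that $\irr(D)=\varnothing$, e.g.\ that $bD$ is a finite union of Jordan curves. Then every component $D_0$ of $D$ with $\nu(bD_0)\neq0$ satisfies
$$bD_0\subset\supp(\nu),\qquad D_0\cap S\neq\varnothing,\qquad bD_0\cap S\subset\sing(D).$$
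If $\sing(D)=\varnothing$, the supports of $\nu_S$ and $\nu_{bD}$ are disjoint.
\end{enumerate}
\end{theorem}

The condition $\mu(\irr(D))=0$ does not appear in \cite{DGW}. It is void for boundaries which are piecewise smooth in the usual sense. However, the definition above, like the one in \cite{DGW}, formally allows a punctured disc, and then \eqref{e:main-ineq} is false without this condition, see Section \ref{s:example}.

Let $H_n\subset\P H^0(X,\cL^n)$ be the set of sections without zeros in $D$. We will see that $\bP_n(H_n)>0$ for all $n$ at least some $n_0$. Let $\bP_{n,D}$ be the measure $\bP_n$ conditioned on $H_n$.

\begin{theorem}\label{t:main-2}
For almost every sequence $(s_n)_{n\geq n_0}$ with respect to $\prod_{n\geq n_0}\bP_{n,D}$, the measures $\mu_{s_n}$ converge weakly to $\nu$. The expectation of $\mu_s$ under $\bP_{n,D}$ also converges weakly to $\nu$.
\end{theorem}

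The proof of Theorem \ref{t:main-2} in \cite[Sections 4--7]{DGW} starts from Zelditch's formula \cite{Zel} for the joint density of the zeros, which rests on bosonization and theta functions. One must then construct many well separated configurations of points that avoid $D$ and satisfy the Abel-Jacobi constraint. The later work of Wu-Xie \cite{WX}, which gives a rate for the hole probability, uses the same formula together with Fekete points.

We stay in the vector space $H^0(X,\cL^n)$. The sections with $U_{\mu_s}\leq v$ lie in an ellipsoid attached to the weight $v$, and this gives the upper bound. For the lower bound, a single section without zeros on $\overline D$ is enough, because the hole event contains an ellipsoid of the same kind centered at this section. Letting one section dominate on the hole is a device from \cite{ST,SZZ}, and volume estimates were applied to round holes in \cite{Nis,Zhu}. The formula for the volume of our ellipsoids is the easiest case of a theorem of Berman-Boucksom \cite{BB}, see also Wu \cite{Wu}. We include its proof.

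For Theorem \ref{t:main-1}, we take from Nishry-Wennman \cite{NW} the ideas of writing $\cI$ as a Dirichlet integral and $\nu_{bD}$ as an average of harmonic measures. The simplification is to drop the requirement that $\nu$ be positive, which turns out to hold automatically. The admissible perturbations are then linear. The variational inequality, obtained in \cite{NW} and \cite[Section 3]{DGW} by a stability analysis of obstacle problems and envelopes, becomes the first order condition at a minimum.

No result of the papers above is used. We rely only on textbook potential theory and on the theorems of Riemann-Roch, Abel and Jacobi.

\medskip

\noindent\textbf{Organization.} Section \ref{s:qpot} contains two approximation results for quasi-potentials. Theorem \ref{t:main-1} is proved in Section \ref{s:proof-1}. In Section \ref{s:sections}, we compute the volume of the ellipsoids and construct their centers. Theorem \ref{t:main-2} follows in Section \ref{s:proof-2}; from Section \ref{s:proof-1} it needs only Proposition \ref{p:min}. The punctured disc is discussed in Section \ref{s:example}.

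\medskip

\noindent\textbf{Notations:} We put $\Omega:=X\setminus\overline D$. The unit disc is $\D$, and $\D(x,r)$ is a disc in a holomorphic chart. The Sobolev space $W^{1,2}(X)$ is denoted by $W$, and the closure of $C_c^\infty(D)$ in it by $W_0$. The symbol $\lesssim$ means an inequality up to a positive constant factor.

%%%%%%%%%%%%%%%%%%

\section{Approximation of quasi-potentials}\label{s:qpot}

We recall two classical facts.

\smallskip

\noindent\textit{Hartogs' lemma} (see \cite[Section 3.2]{Hor}). The map $\mu\mapsto U_\mu$ is continuous from $\cM(X)$ to $L^1(X)$. For a continuous function $f$, the map $u\mapsto\max_X(u-f)$ is continuous on $\SH(X,\omega)$ for the $L^1$ topology.

\smallskip

\noindent\textit{Thinness} (see \cite[Sections 3.8 and 4.2]{Ran}). A set $E$ is \textit{non-thin} at $x$ if it accumulates at $x$ and $\limsup_{E\setminus\{x\}\ni y\to x}\phi(y)=\phi(x)$ for every subharmonic, and hence every $\omega$-subharmonic, function $\phi$ near $x$. A connected set with more than one point is non-thin at every point of its closure. A point of $bD$ is regular if and only if $X\setminus D$ is non-thin there.

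\smallskip

For $f\in L^1(X)$, define
$$\cD(f):=\int_X\dd f\wedge\dc f\quad\text{and}\quad\cJ(f):=\cD(f)-2\int_Xf\,\omega,$$
with the value $+\infty$ if $f\notin W$. Let $P_t$ be the heat semigroup of the Laplacian $f\mapsto\ddc f/\omega$. Its kernel is smooth, symmetric and strictly positive. As $t$ decreases to $0$, we have $P_tf\to f$ in $L^1$, and also in $W$ if $f\in W$. The eigenfunction expansion shows that $\cD(P_tf)$ increases to $\cD(f)$.

\begin{lemma}\label{l:heat}
For $u\in\SH(X,\omega)$ and $t>0$, put $u_t:=P_tu+t$.
\begin{enumerate}
\item The function $u_t$ is smooth, $\omega_{u_t}>0$, and $u_t$ strictly decreases to $u$ as $t\downarrow0$.
\item As $t\downarrow0$, $\cJ(u_t)$ increases to $\cJ(u)=-\int_Xu\,(\omega+\omega_u)$. In particular, $\cJ(U_\mu)=\cI(\mu)$.
\item If $v\in\SH(X,\omega)$ and $u\leq v$, then $\cJ(v)\leq\cJ(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
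(1) Both $\partial_tu_t$ and $\omega_{u_t}/\omega$ equal the integral of the heat kernel against the probability measure $\omega_u$, so they are positive. The decreasing limit of $u_t$ is $\omega$-subharmonic and equals $u$ almost everywhere, hence everywhere.

(2) We have $\cJ(u_t)=\cD(P_tu)-2\int_Xu\,\omega-2t$, which increases to $\cJ(u)$. Moreover, $\cD(P_tu)=\int_Xu_{2t}\,(\omega-\omega_u)$ tends to $\int_Xu\,(\omega-\omega_u)$ by monotone convergence.

(3) By Stokes' formula, $\cJ(u_t)-\cJ(v_t)=\int_X(v_t-u_t)(\omega_{u_t}+\omega_{v_t})\geq0$. Let $t\to0$.
\end{proof}

The next proposition moves a measure away from $\overline D$. This is the only use of the regularity of $bD$ in the proof of Theorem \ref{t:main-2}.

\begin{proposition}\label{p:sweep}
Let $\mu\in\cM(X\setminus D)$ satisfy $\mu(\irr(D))=0$, and let $\vep>0$. There are $t>0$ and a probability measure $\eta$ with compact support in $\Omega$ such that $U_\eta$ is Lipschitz and
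$$(U_\mu)_t\leq U_\eta+\vep\quad\text{on }X.$$
\end{proposition}

\begin{proof}
Take a decreasing sequence of smoothly bounded open sets $D_j\neq X$ with intersection $\overline D$. Put $v_j:=(U_\mu)_{1/j}$. Let $w_j$ and $\tau_j$ be the Lipschitz functions which vanish outside $D_j$ and solve
$$\ddc w_j=-\omega_{v_j}\quad\text{and}\quad\ddc\tau_j=-\omega\quad\text{on }D_j.$$
By the maximum principle, they are non-negative and $\tau_j$ decreases with $j$. The function $v_j+w_j$ is $\omega$-subharmonic. This is clear outside $bD_j$. On $bD_j$, it inherits the sub-mean inequality from $v_j$, which touches it from below. For the same reason, $\tau_j$ is $\omega$-subharmonic, and so is $\tau:=\lim\tau_j$.

The function $\tau$ vanishes on $\Omega$. It then vanishes on $bD\setminus\sing(D)$, where $\Omega$ is non-thin, and finally on $\sing(D)\setminus\irr(D)$, where $X\setminus D$ is non-thin. Thus $\int_X\tau_k\,\dd\mu\to0$. For $j\geq k$, Green's formula on $D_j$ gives
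$$\int_Xw_j\,\omega=\int_X\tau_j\,\omega_{v_j}\leq\int_X\tau_k\,\omega_{v_j},$$
and the last integral tends to $\int_X\tau_k\,\dd\mu$ as $j\to\infty$. Hence $w_j\to0$ and $v_j+w_j\to U_\mu$ in $L^1$. By Hartogs' lemma, $c_j:=\max(v_j+w_j)\leq\vep$ for large $j$. The measure $\eta:=\omega_{v_j+w_j}$ vanishes on $D_j$, and $U_\eta=v_j+w_j-c_j\geq v_j-\vep$.
\end{proof}

%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{t:main-1}}\label{s:proof-1}

Consider the closed convex set
$$\cK:=\big\{f\in W:\ f\leq0\ \text{a.e. on }X,\quad\ddc f=-\omega\ \text{on }D\big\}.$$
Its elements are not required to be $\omega$-subharmonic. It contains $U_\mu$ for every $\mu\in\cM(X\setminus D)$ with $\cI(\mu)<\infty$, for instance for smooth $\mu$. On $\cK$, the functional $\cJ(f)=\cD(f)+2\norm{f}_{L^1(\omega)}$ is convex, continuous and coercive. So it has a minimizer, denoted by $u$ in this section.

The continuous linear form
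$$\ell(w):=\int_Xw\,\omega-\int_X\dd w\wedge\dc u,\qquad w\in W,$$
extends the distribution $\omega+\ddc u$. Hence $\ell(1)=1$ and $\ell=0$ on $W_0$. We have
\begin{equation}\label{e:expand}
\cJ(u+tw)=\cJ(u)-2t\,\ell(w)+t^2\cD(w).
\end{equation}
Since $\cK$ is convex, letting $t\downarrow0$ yields
\begin{equation}\label{e:var}
\ell(w)\leq0\quad\text{whenever}\quad u+w\in\cK.
\end{equation}

For a smooth function $\phi$ on $X$, the Dirichlet principle gives a unique $\widehat\phi\in\phi+W_0$ which is harmonic on $D$. By the weak maximum principle, $\phi\leq0$ implies $\widehat\phi\leq0$, see \cite[Sections 8.1 and 8.2]{GT}. Note that $\ell(\widehat\phi)=\ell(\phi)$.

\begin{proposition}\label{p:min}
The distribution $\nu:=\omega+\ddc u$ is the unique minimizer of $\cI$ on $\cM(X\setminus D)$. Moreover, $U_\nu=u$, $\cI(\nu)<\infty$, and $\nu$ has no atom.
\end{proposition}

\begin{proof}
If $\phi\leq0$ is smooth, then $u+\widehat\phi\in\cK$, so $\ell(\phi)=\ell(\widehat\phi)\leq0$. Thus $\nu$ is positive and belongs to $\cM(X\setminus D)$. From now on, $u$ is the $\omega$-subharmonic representative. We have $\max u=0$, because otherwise \eqref{e:var} fails for a small positive constant $w$. So $u=U_\nu$, and $\nu$ minimizes $\cI$ by Lemma \ref{l:heat}(2).

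If $u+w$ is another minimizer in $\cK$, then \eqref{e:expand} and \eqref{e:var} give $\cD(w)=\ell(w)=0$, that is, $w=0$. Finally, $u$ would be $-\infty$ at an atom of $\nu$, contradicting $\cI(\nu)=\cJ(u)<\infty$.
\end{proof}

We will use Jensen's formula: if $\phi$ is subharmonic or $\omega$-subharmonic near a point $x$ of a chart and $\phi(x)=0$, then for small $r$,
\begin{equation}\label{e:Jensen}
\frac1{2\pi}\int_0^{2\pi}\phi(x+re^{i\theta})\,\dd\theta=\int_0^r(\ddc\phi)\big(\D(x,t)\big)\,\frac{\dd t}t.
\end{equation}
The set $S=\{u=0\}$ is compact, as $u\leq0$ is upper semicontinuous. Taking $\phi=u$, we get, locally uniformly in $x\in S$,
\begin{equation}\label{e:growth}
\int_0^r\nu\big(\D(x,t)\big)\,\frac{\dd t}t\leq\int_0^r\omega\big(\D(x,t)\big)\,\frac{\dd t}t\lesssim r^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:main-1}, (1) and (2)]
Let $\phi\geq0$ be smooth with compact support in $\Omega\setminus S$. The maximum of $u$ on this support is negative, so $u+\vep\phi\in\cK$ for small $\vep>0$. By \eqref{e:var}, $\nu$ vanishes on $\Omega\setminus S$.

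By \eqref{e:growth}, $\nu(\D(x,r/2))\lesssim r^2$ for $x\in S$. Hence $\nu_S$ has bounded density with respect to $\omega$. As $bD$ has zero area, it follows that
\begin{equation}\label{e:split}
\nu(S\cap bD)=0\quad\text{and}\quad\nu=\nu_{bD}+\nu_S.
\end{equation}
On $X\setminus bD$, the Laplacian of $u$ is therefore bounded, so $u$ is in $W^{2,2}_{\rm loc}$ and is continuous there. The gradient of a Sobolev function vanishes almost everywhere on each level set \cite[Lemma 7.7]{GT}. Applying this to $u$ and then to its first derivatives, we obtain $\ddc u=0$ almost everywhere on $S\setminus bD$. Thus $\nu_S=\omega|_S$.

Now $\nu(S)=\nu(S\setminus D)\leq1-\omega(D)$, so $\nu(bD)>0$. Since $\nu$ has no atom, \eqref{e:split} shows that some point of $bD$ lies outside $S\cup\sing(D)$. This point is a limit of points of $\Omega$, so $\Omega\setminus S\neq\varnothing$. This proves (2) and the continuity in (1).

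Let $\phi\in\SH(X,\omega)$ satisfy $\phi\leq0$ on $X$ and $\phi\leq u$ on $D$, and put $v:=\max(\phi,u)$. By Lemma \ref{l:heat}(3), $\cJ(v)\leq\cJ(u)$. Since $v=u$ on $D$, we have $v\in\cK$. By uniqueness, $v=u$, that is, $\phi\leq u$.

It remains to prove \eqref{e:main-ineq}. For $w\in W\cap\SH(X,\omega)$, we have $\ell(w)=\int_Xw\,\dd\nu$, because $w_t\to w$ both in $W$ and monotonically. Given $\mu$ and $\vep>0$, take $\eta$ as in Proposition \ref{p:sweep}. Then $U_\eta\in\cK$, and \eqref{e:var} gives
$$\int_XU_\mu\,\dd\nu\leq\ell(U_\eta)+\vep\leq\ell(u)+\vep=\int_XU_\nu\,\dd\nu+\vep.$$
Let $\vep\to0$.
\end{proof}

For the rest of this section, assume that $\irr(D)=\varnothing$. For $x\in D$, let $h_x$ be the harmonic measure at $x$. It is carried by the boundary of the component of $D$ containing $x$.

\begin{lemma}\label{l:balayage}
There is a probability measure $\lambda$ on $S$ such that $\nu_{bD}=\int_Dh_x\,\dd\lambda(x)$.
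\end{lemma}

\begin{proof}
Let $\phi$ be smooth. We first recall why $\widehat\phi$ is the classical solution of the Dirichlet problem. Define $f(x):=\int\phi\,\dd h_x-\phi(x)$ on $D$ and $f:=0$ elsewhere. It is continuous, as $\irr(D)=\varnothing$. For $\delta>0$, the function $f^\delta:={\rm sign}(f)\max(|f|-\delta,0)$ is Lipschitz with compact support in $D$, and $\cD(f^\delta)=\int_Xf^\delta\,\ddc\phi$ stays bounded as $\delta\to0$. So $f\in W_0$ and $\widehat\phi=\phi+f$.

If $c>\max_S\widehat\phi$, then $\widehat\phi-c$ is negative on an open neighborhood of $S$. Outside this neighborhood, $u$ is bounded above by a negative constant. Hence $u+\vep(\widehat\phi-c)\in\cK$ for small $\vep>0$, and \eqref{e:var} gives $\ell(\widehat\phi)\leq c$. Therefore,
$$\int_X\phi\,\dd\nu\leq\max_S\widehat\phi.$$
So $\widehat\phi|_S\mapsto\int_X\phi\,\dd\nu$ is a well-defined linear form on a subspace of $C^0(S)$, bounded above by $\max_S$. By the Hahn-Banach theorem, it extends to $C^0(S)$ with the same bound, and is thus given by a probability measure $\lambda$ on $S$. This means that
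$$\nu=\lambda|_{X\setminus D}+\int_Dh_x\,\dd\lambda(x).$$
In particular, $\lambda(bD)\leq\nu(S\cap bD)=0$. Restricting the identity to $bD$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main-1}, (3)]
Near a point of $bD_0\setminus\sing(D)$, the set $D$ coincides with $D_0$. So $h_x(bD_0\setminus\sing(D))=0$ for $x\in D\setminus D_0$. Since $\nu(bD_0\setminus\sing(D))>0$, Lemma \ref{l:balayage} gives $\lambda(D_0)>0$. In particular, $D_0$ meets $S$. Fix $x_0\in D_0$. Harnack's inequality on a compact subset of $D_0$ of positive $\lambda$-measure yields $\nu\gtrsim h_{x_0}$.

Let $G\geq0$ be the Green function of $D_0$ with pole $x_0$, extended by $0$. On $X\setminus\{x_0\}$, it is continuous and subharmonic, with $\ddc G=h_{x_0}$ by the Poisson-Jensen formula \cite[Section 4.5]{Ran}. Let $y\in bD_0\setminus\sing(D)$. Since $bD$ is $C^1$ near $y$, there is a holomorphic coordinate $z$ centered at $y$ such that $D_0\setminus\{x_0\}$ contains a sector
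$$T:=\{0<|z|\leq\rho,\ |\arg z|\leq\pi/3\}.$$
The harmonic function ${\rm Re}(z^{3/2})$ vanishes on the two sides of $T$, and $G$ has a positive minimum on its circular arc. By the maximum principle, $G\gtrsim{\rm Re}(z^{3/2})$ on $T$. Applying \eqref{e:Jensen} to $G$, we get
$$\int_0^r\nu\big(\D(y,t)\big)\,\frac{\dd t}t\gtrsim r^{3/2}\quad\text{for small }r.$$
Hence $y\in\supp(\nu)$, and $y\notin S$ by \eqref{e:growth}. An isolated point of $bD_0$ would be irregular, so such points $y$ are dense in $bD_0$. Thus $bD_0\subset\supp(\nu)$.

Finally, suppose that $\sing(D)=\varnothing$ and $y\in\supp(\nu_{bD})$. Near $y$, the set $bD$ is the boundary of a single component $D_0$. Then $\nu(bD_0)\neq0$, and so $y\notin S$.
\end{proof}

%%%%%%%%%%%%%%%%%%

\section{Balls of holomorphic sections}\label{s:sections}

For a smooth function $v$ on $X$, define
$$\norm{s}_v^2:=\int_X|s|^2e^{-2dv}\,\omega_0\quad\text{and}\quad\B_n(v):=\big\{s\in H^0(X,\cL^n):\ \norm{s}_v\leq1\big\}.$$
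Let $\Vol$ be the Lebesgue measure on $H^0(X,\cL^n)$, normalized by $\Vol\,\B_n(0)=1$. By unitary invariance, $\bP_n$ is the image of $\Vol|_{\B_n(0)}$ in $\P H^0(X,\cL^n)$.

The following lemma is known. The first half of the proof is Berndtsson's argument \cite{Ber} for the leading term in Tian's theorem \cite{Tian}. The second half follows Donaldson \cite{Don} and Berman-Boucksom \cite{BB}.

\begin{lemma}\label{l:volume}
Let $v$ be smooth with $\omega_v>0$. There is a constant $C_v$ such that for large $n$,
\begin{equation}\label{e:sup}
|s|\leq C_v\sqrt d\,e^{dv}\quad\text{on $X$, for all }s\in\B_n(v).
\end{equation}
Moreover, $\log\Vol\,\B_n(v)=-d^2\cJ(v)+o(d^2)$ as $n\to\infty$.
\end{lemma}

\begin{proof}
For an orthonormal basis $s_1,\dots,s_N$ with respect to $\norm{\cdot}_v$, put
$$\beta_v:=\sum_{j=1}^N|s_j|^2e^{-2dv}=\sup_{s\in\B_n(v)}|s|^2e^{-2dv}.$$
Fix $x\in X$ and a coordinate $z$ centered at $x$, with Euclidean area form $\dd A$. In a local frame of $\cL$, we have $|s|^2e^{-2dv}=|f|^2e^{-2d\psi}$ with $f$ holomorphic and $\ddc\psi=\omega_v$. After multiplying the frame by the exponential of a quadratic polynomial, $\psi=a|z|^2+O(|z|^3)$. At the point $x$, we have $\omega_v=(2a/\pi)\,\dd A$ and $\omega_0=b\,\dd A$ with $a,b>0$. On the disc $|z|<d^{-2/5}$, the quantity $d|z|^3$ tends to $0$. The sub-mean inequality for $|f|^2$ on circles gives
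$$\norm{s}_v^2\geq(1-o(1))\,b\,|f(0)|^2\int_{|z|<d^{-2/5}}e^{-2da|z|^2}\,\dd A=(1-o(1))\,\frac{\pi b}{2da}\,|f(0)|^2.$$
By compactness, the error terms are uniform in $x$. In other words,
$$d^{-1}\beta_v\,\omega_0\leq(1+o(1))\,\omega_v\quad\text{on }X,$$
which proves \eqref{e:sup}. The left side has mass $N/d\to1$, and $\omega_v$ has mass $1$. Hence $d^{-1}\beta_v\,\omega_0\to\omega_v$ in total variation.

This also applies to $tv$ for $0\leq t\leq1$, since $\omega_{tv}=(1-t)\omega+t\omega_v>0$. Let $M_t$ be the Gram matrix for $\norm{\cdot}_{tv}$ of a basis which is orthonormal for $\norm{\cdot}_0$. Then $\Vol\,\B_n(tv)=1/\det M_t$ and
$$\frac{\dd}{\dd t}\log\Vol\,\B_n(tv)=-{\rm tr}(M_t^{-1}M_t')=2d\int_Xv\,\beta_{tv}\,\omega_0.$$
The last integral is at most $N\max|v|$ in absolute value. By dominated convergence,
\[
\lim_{n\to\infty}\frac1{d^2}\log\Vol\,\B_n(v)=2\int_0^1\Big(\int_Xv\,\omega_{tv}\Big)\dd t=\int_Xv\,(\omega+\omega_v)=-\cJ(v).\qedhere
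\]
\end{proof}

We also need one section in each degree with approximately prescribed zeros. These zeros may be multiple or arbitrarily close to each other.

\begin{lemma}\label{l:section}
Let $\eta$ be a probability measure with compact support in $\Omega$. There are a compact set $K\subset\Omega$ and, for large $n$, sections $\sigma_n\in H^0(X,\cL^n)$ with all their zeros in $K$, such that $\mu_{\sigma_n}\to\eta$.
\end{lemma}

\begin{proof}
Fix a closed disc $B\subset\Omega$. We claim that for some integer $k$, every line bundle of degree $k$ is given by an effective divisor supported in $B$. If $g=0$, take $k=1$. Otherwise, the Abel-Jacobi map $X^g\to{\rm Jac}(X)$ is holomorphic and onto by Jacobi's theorem \cite[Section 2.2]{GH}, so it has maximal rank on a dense open set. Hence the image of $B^g$ contains a ball. For a large integer $m$, multiplication by $m$ maps this ball onto the torus ${\rm Jac}(X)$. By Abel's theorem, the claim holds with $k=mg$.

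Choose effective divisors $E_n$ of degree $d-k$, supported in $\supp(\eta)$, whose normalized counting measures tend to $\eta$. By the claim, $\cL^n\otimes\cO(-E_n)\simeq\cO(E_n')$ with $E_n'$ effective of degree $k$ and supported in $B$. Take $\sigma_n$ with divisor $E_n+E_n'$, and $K:=B\cup\supp(\eta)$.
\end{proof}

%%%%%%%%%%%%%%%%%%

\section{Large deviations and proof of Theorem \ref{t:main-2}}\label{s:proof-2}

Theorem \ref{t:main-2} is a consequence of the next two estimates. Recall that a dilation of ratio $r$ multiplies $\Vol$ by $r^{2N}$.

\begin{proposition}\label{p:upper}
For every closed set $F\subset\cM(X)$, we have
$$\limsup_{n\to\infty}\frac1{d^2}\log\bP_n(\mu_s\in F)\leq-\inf_F\cI.$$
Moreover, $\inf_F\cI>\cI(\nu)$ if $F\subset\cM(X\setminus D)$ and $\nu\notin F$.
\end{proposition}

\begin{proof}
Let $v$ be smooth with $\omega_v>0$. The set $O_v:=\{\mu:\ \max(U_\mu-v)<0\}$ is open by Hartogs' lemma. If $s\in\B_n(0)$ and $\mu_s\in O_v$, then \eqref{e:PL}, together with \eqref{e:sup} for the weight $0$, gives $|s|\leq C_0\sqrt d\,e^{dv}$. So $s\in C\sqrt d\;\B_n(v)$ for a constant $C$. By Lemma \ref{l:volume},
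$$\bP_n(\mu_s\in O_v)\leq(C^2d)^N\,\Vol\,\B_n(v)=e^{-d^2\cJ(v)+o(d^2)}.$$

Let $a$ be a real number such that $\cI>a$ on $F$. By Lemma \ref{l:heat}, each $\mu\in F$ lies in some $O_v$ with $\cJ(v)>a$: take $v=(U_\mu)_t$ with $t$ small. Finitely many of these sets, say $O_{v_1},\dots,O_{v_m}$, cover the compact set $F$. So the upper limit is at most $-a$, which gives the first assertion. By Lemma \ref{l:heat}(3), we also have $\inf_F\cI\geq\min_j\cJ(v_j)>a$. For the second assertion, take $a=\cI(\nu)$, as allowed by Proposition \ref{p:min}.
\end{proof}

\begin{proposition}\label{p:lower}
We have
$$\liminf_{n\to\infty}\frac1{d^2}\log\bP_n(H_n)\geq-\cI(\nu).$$
\end{proposition}

\begin{proof}
Fix $\vep>0$. Since $\nu$ has no atom, Proposition \ref{p:sweep} applies to it. We get $v=(U_\nu)_t$ and a measure $\eta$ with compact support in $\Omega$ such that $v\leq U_\eta+\vep\leq\vep$. By Lemma \ref{l:heat}, $\omega_v>0$ and $\cJ(v)\leq\cI(\nu)$.

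Take $\sigma_n$ and $K$ from Lemma \ref{l:section}, with $\max|\sigma_n|=1$. The functions $U_{\mu_{\sigma_n}}-U_\eta$ are harmonic outside $K$ and tend to $0$ in $L^1$. So they tend to $0$ uniformly on $\overline D$. By \eqref{e:PL}, for large $n$,
$$|\sigma_n|\geq e^{d(v-2\vep)}\quad\text{on }D.$$
On the other hand, by \eqref{e:sup}, for large $n$ every $s\in e^{-3\vep d}\,\B_n(v)$ satisfies
$$|s|<e^{d(v-2\vep)}\leq1\quad\text{on }X.$$
Therefore, $\sigma_n+s$ has no zero in $D$, and $\norm{\sigma_n+s}_0\leq R:=2(\int_X\omega_0)^{1/2}$. So the ellipsoid
$$R^{-1}\big(\sigma_n+e^{-3\vep d}\,\B_n(v)\big)$$
lies in $\B_n(0)$ and consists of sections without zeros in $D$. As $\Vol$ is invariant under translations, Lemma \ref{l:volume} gives
$$\bP_n(H_n)\geq\big(R^{-1}e^{-3\vep d}\big)^{2N}\,\Vol\,\B_n(v)\geq e^{-d^2(\cI(\nu)+6\vep)+o(d^2)}.$$
Let $\vep\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main-2}]
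By Proposition \ref{p:lower}, $\bP_n(H_n)>0$ for large $n$. Let $O$ be an open neighborhood of $\nu$ and $F:=\cM(X\setminus D)\setminus O$. By the two propositions, there is a $c>0$ such that for large $n$,
$$\bP_{n,D}(\mu_s\notin O)=\frac{\bP_n(\mu_s\in F)}{\bP_n(H_n)}\leq e^{-cn^2}.$$
Applying the Borel-Cantelli lemma to a countable basis of neighborhoods of $\nu$, we obtain $\mu_{s_n}\to\nu$ almost surely. The expectations converge by dominated convergence.
\end{proof}

\begin{remark}\rm
With $F=\cM(X\setminus D)$, the two propositions also give $d^{-2}\log\bP_n(H_n)\to-\cI(\nu)$. This is the asymptotic formula for the hole probability in \cite[Section 7]{DGW}.
\end{remark}

%%%%%%%%%%%%%%%%%%

\section{An example on the Riemann sphere}\label{s:example}

We show that the condition $\mu(\irr(D))=0$ in \eqref{e:main-ineq} cannot be removed. Take $X=\P^1$, $\omega=\omega_\FS=\frac12\ddc\log(1+|z|^2)$ and $D=\D\setminus\{0\}$. Then $\sing(D)=\irr(D)=\{0\}$. Let $m$ be the uniform probability measure on the unit circle, so that
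$$U_m=\log^+|z|-\tfrac12\log(1+|z|^2).$$
If $\mu\in\cM(X\setminus D)$ and $\cI(\mu)<\infty$, then $\mu(\D)=0$, and Jensen's formula gives
$$\int_XU_\mu\,\dd m=U_\mu(0)-\tfrac12\log2\leq-\tfrac12\log2=\int_XU_m\,\dd m.$$
Expanding $\cJ$ at $U_m$ as in \eqref{e:expand}, we get $\cI(\mu)-\cI(m)\geq-2\int_X(U_\mu-U_m)\,\dd m\geq0$. Hence $\nu=m$.

Now take $\mu=\frac12(\delta_0+\delta_\infty)\in\cM(X\setminus D)$. Its potential $U_\mu=\frac12\log\big(2|z|/(1+|z|^2)\big)$ vanishes on the unit circle. Thus
$$\int_XU_\mu\,\dd\nu=0>-\tfrac12\log2=\int_XU_\nu\,\dd\nu.$$

\begin{thebibliography}{99}

\bibitem{BB}
Robert Berman and S\'ebastien Boucksom.
\newblock Growth of balls of holomorphic sections and energy at equilibrium.
\newblock {\em Invent. Math.}, 181(2):337--394, 2010.

\bibitem{Ber}
Bo Berndtsson.
\newblock Bergman kernels related to Hermitian line bundles over compact complex manifolds.
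\newblock In {\em Explorations in complex and Riemannian geometry}, volume 332 of {\em Contemp. Math.}, pages 1--17. Amer. Math. Soc., 2003.

\bibitem{DGW}
Tien-Cuong Dinh, Subhroshekhar Ghosh, and Hao Wu.
\newblock Hole event for random holomorphic sections on compact Riemann surfaces.
\newblock {\tt arXiv:2402.11672}, 2024.

\bibitem{Don}
Simon K. Donaldson.
\newblock Scalar curvature and projective embeddings. II.
\newblock {\em Q. J. Math.}, 56(3):345--356, 2005.

\bibitem{GN}
Subhroshekhar Ghosh and Alon Nishry.
\newblock Gaussian complex zeros on the hole event: the emergence of a forbidden region.
\newblock {\em Comm. Pure Appl. Math.}, 72(1):3--62, 2019.

\bibitem{GT}
David Gilbarg and Neil S. Trudinger.
\newblock {\em Elliptic partial differential equations of second order}.
\newblock Springer, second edition, 1983.

\bibitem{GH}
Phillip Griffiths and Joseph Harris.
\newblock {\em Principles of algebraic geometry}.
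\newblock Wiley, 1978.

\bibitem{Hor}
Lars H\"ormander.
\newblock {\em Notions of convexity}.
\newblock Birkh\"auser, 1994.

\bibitem{Nis}
Alon Nishry.
\newblock Asymptotics of the hole probability for zeros of random entire functions.
\newblock {\em Int. Math. Res. Not. IMRN}, (15):2925--2946, 2010.

\bibitem{NW}
Alon Nishry and Aron Wennman.
\newblock The forbidden region for random zeros: appearance of quadrature domains.
\newblock {\tt arXiv:2009.08774}, 2020.

\bibitem{Ran}
Thomas Ransford.
\newblock {\em Potential theory in the complex plane}.
\newblock Cambridge University Press, 1995.

\bibitem{SZ}
Bernard Shiffman and Steve Zelditch.
\newblock Distribution of zeros of random and quantum chaotic sections of positive line bundles.
\newblock {\em Comm. Math. Phys.}, 200(3):661--683, 1999.

\bibitem{SZZ}
Bernard Shiffman, Steve Zelditch, and Scott Zrebiec.
\newblock Overcrowding and hole probabilities for random zeros on complex manifolds.
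\newblock {\em Indiana Univ. Math. J.}, 57(5):1977--1997, 2008.

\bibitem{ST}
Mikhail Sodin and Boris Tsirelson.
\newblock Random complex zeroes. III. Decay of the hole probability.
\newblock {\em Israel J. Math.}, 147:371--379, 2005.

\bibitem{Tian}
Gang Tian.
\newblock On a set of polarized K\"ahler metrics on algebraic manifolds.
\newblock {\em J. Differential Geom.}, 32(1):99--130, 1990.

\bibitem{Wu}
Hao Wu.
\newblock Growth rate of balls of holomorphic sections on compact Riemann surfaces.
\newblock {\tt arXiv:2604.12333}, 2026.

\bibitem{WX}
Hao Wu and Song-Yan Xie.
\newblock Hole probabilities of random zeros on compact Riemann surfaces.
\newblock {\tt arXiv:2406.19114}, 2024.

\bibitem{ZZ}
Ofer Zeitouni and Steve Zelditch.
\newblock Large deviations of empirical measures of zeros of random polynomials.
\newblock {\em Int. Math. Res. Not. IMRN}, (20):3935--3992, 2010.

\bibitem{Zel}
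Steve Zelditch.
\newblock Large deviations of empirical measures of zeros on Riemann surfaces.
\newblock {\em Int. Math. Res. Not. IMRN}, (3):592--664, 2013.

\bibitem{Zhu}
Junyan Zhu.
\newblock Hole probabilities of ${\rm SU}(m+1)$ Gaussian random polynomials.
\newblock {\em Anal. PDE}, 7(8):1923--1968, 2014.

\end{thebibliography}
\end{document}
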